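\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[Restriction lower bounds without geometric control]{Restriction lower bounds for Steklov and Laplace eigenfunctions without geometric control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove exponential lower bounds for restrictions of Steklov and Laplace eigenfunctions to arbitrarily small interior hypersurfaces of a real analytic manifold, with no assumption on the geodesic flow. A smooth hypersurface on which a positive proportion of the eigenfunctions is superexponentially small must lie in the zero set of a globally defined analytic function. All but countably many analytic hypersurfaces satisfy the lower bound along a subsequence of upper density one. For the Steklov problem on a simply connected analytic planar domain, we determine the exceptional curves completely. These results address a problem of Toth and Zelditch.
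\end{abstract}

\maketitle

\section{Introduction}

Let $(\Omega,g)$ be a compact, connected $C^\infty$ Riemannian manifold of dimension $n+1\geq 2$, with boundary $M\neq\emptyset$ and exterior unit normal $\nu$. We assume that $(\Omega,g)$ is real analytic in the interior $\Omega^\circ$. The boundary need not be analytic, so every smooth bounded Euclidean domain is allowed. The \emph{Steklov eigenfunctions} solve
\begin{equation}\label{e:S}
\Delta_g u_j=0 \ \text{ in }\Omega,\qquad \partial_\nu u_j=\la_j u_j\ \text{ on }M .
\end{equation}
We treat at the same time the \emph{Laplace eigenfunctions} of a closed, connected, real analytic Riemannian manifold $M$ of dimension $n\geq2$,
\begin{equation}\label{e:L}
-\Delta_g u_j=\la_j^2u_j\ \text{ on }M.
\end{equation}
In both cases $0=\la_0<\la_1\leq\cdots$, and the $u_j$ are any real eigenfunctions forming an orthonormal basis of $L^2(M)$. The \emph{ambient manifold} is $\Omega^\circ$ for \eqref{e:S} and $M$ for \eqref{e:L}. A \emph{hypersurface} is a compact, connected, embedded $C^\infty$ hypersurface of the ambient manifold, possibly with boundary. It may be as small as we please.

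Steklov eigenfunctions decay rapidly away from $M$ \cite{HL}, and exponentially when the boundary is analytic \cite{PST,GT19}. In the opposite direction, Galkowski and Toth \cite{GT} proved sharp exponential lower bounds on the hypersurfaces $\{d(\cdot,M)=t\}$. These hold for the restrictions when $t$ is small, and for the Cauchy data throughout the Fermi collar. Wang and Zhang \cite{WZ} obtained lower bounds on these hypersurfaces for smooth metrics. Such estimates use an entire closed hypersurface. Here we ask whether
\begin{equation}\label{e:good}
\|u_j\|_{L^2(H)}\geq e^{-C\la_j}
\end{equation}
holds on an arbitrary piece of hypersurface $H$, anywhere in the interior, without help from the normal derivative. There must be exceptions, since odd eigenfunctions vanish on the mirror of a reflection symmetry.

Toth and Zelditch \cite{TZ09,TZ21} call $H$ \emph{good} for a sequence of eigenfunctions satisfying \eqref{e:good}. Goodness is the hypothesis of their $O(\la)$ bound on nodal intersections. For an infinite set $S\subset\mathbb N$, we say that $H$ is \emph{$S$-bad} if
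$$
\la_j^{-1}\log\|u_j\|_{L^2(H)}\longrightarrow-\infty\qquad\text{as } j\to\infty,\ j\in S .
$$
The upper and lower densities of $S$ are the upper and lower limits of $\#(S\cap[1,J])/J$. The introduction of \cite{TZ21} poses the problem of characterizing the $H$ that are bad for a subsequence of positive density, and asks whether the eigenfunctions must then vanish on $H$.

For Laplace eigenfunctions, the analogue of \eqref{e:good} for Cauchy data always holds \cite{GL}. Goodness itself is known for curved hypersurfaces in flat tori of low dimension \cite{BR}, for circles and horocycles in hyperbolic surfaces \cite{Ju}, for convex curves and quantum ergodic sequences in planar domains \cite{ET}, and in lacunary regions \cite{CT}. See \cite{WX} for recent work on integrable systems. The closest general result is that of \cite{TZ21}, which gives a uniform lower bound outside a set of indices of arbitrarily small density. It has two dynamical hypotheses: $H$ is microlocally asymmetric, and almost every geodesic crosses $H$. The second, a geometric control condition, rules out the situation in which many eigenfunctions reach $H$ only by tunneling. Steklov eigenfunctions are in that situation on every interior hypersurface.

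Our main result has no dynamical hypothesis.

\begin{theo}\label{t:1}
For either \eqref{e:S} or \eqref{e:L}, let $S\subset\mathbb N$ have positive upper density. Then there is a real analytic function $\Phi\not\equiv0$, defined on the whole ambient manifold, that vanishes on every $S$-bad hypersurface. It extends holomorphically to a complex neighbourhood that depends only on the Riemannian manifold.

Consequently, suppose that $H$ does not lie in the zero set of such a function. Then for every $\e>0$ there is $C>0$ such that \eqref{e:good} holds outside a set of indices of upper density at most $\e$.
\end{theo}

Thus smallness on a tiny patch forces the patch to continue analytically to a closed analytic subset of the whole manifold. A $C^\infty$ hypersurface contained in an analytic set of the same dimension is analytic \cite[Chapter VI, Proposition 3.11]{Ma}. So the lower bound of Theorem~\ref{t:1} holds on every hypersurface that fails to be analytic at some interior point. It also holds on every analytic one whose continuation has locally infinite area. An example is any arc of a non-periodic geodesic on any closed analytic surface.

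\begin{rem}
Suppose that $H$ is analytic. By Jensen's and Crofton's formulas, as in \cite{DF,TZ21}, the bound \eqref{e:good} implies that $\{u_j=0\}\cap H$ has $(\dim H-1)$-dimensional measure $O(\la_j)$ on compact subsets of the interior of $H$. For the analytic hypersurfaces covered by Theorem~\ref{t:1}, the nodal intersection bounds of \cite{TZ21} therefore hold without asymmetry or geometric control.
\end{rem}

The second result covers closed analytic hypersurfaces as well, and gives a single constant $C$. In exchange, it uses a weaker notion of density.

\begin{theo}\label{t:2}
For either \eqref{e:S} or \eqref{e:L}, let $\mathcal F$ be a family of real analytic hypersurfaces, no two of which share a nonempty relatively open subset. Then for all but countably many $H\in\mathcal F$ there is $C>0$ such that \eqref{e:good} holds on a set of indices of upper density one.
\end{theo}

For the Steklov problem on simply connected planar domains we can characterize the bad curves. We write $\D$ for the unit disk.

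\begin{theo}\label{t:3}
Consider \eqref{e:S} on a bounded, simply connected domain in $\C$ with real analytic boundary. For a smooth curve $H\subset\Omega^\circ$ the following are equivalent.
\begin{enumerate}
\item[(i)] For some eigenbasis, $H$ is $S$-bad for a set $S$ of positive upper density.
\item[(ii)] For some eigenbasis, $u_j|_H=0$ on a set of indices of positive lower density.
\item[(iii)] There are a proper holomorphic map $B:\Omega^\circ\to\D$ and a positive function $\omega$ on $\partial\D$ such that
$$
B(H)\subset\R,\qquad \omega(\bar\zeta)=\omega(\zeta),\qquad (\omega\circ B)\,|B'|=1\ \text{ on }\partial\Omega .
$$
\end{enumerate}
\end{theo}

Condition (iii) says that the Steklov problem is a branched cover of a weighted problem with a reflection symmetry, and that $H$ lies over the mirror.

\begin{rem}
We do not obtain such a classification in higher dimensions or for \eqref{e:L}. Unlike the exponents in \cite{GT}, our constants $C$ are not explicit. The examples of Section~\ref{s:ex} show that Theorem~\ref{t:1} cannot be improved by any rate of decay for the proportion of bad eigenfunctions. They also show that the countable set and the upper density in Theorem~\ref{t:2} are both needed.
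\end{rem}

\subsection{Organization of the paper}

Section~\ref{s:ex} contains examples. Toth and Zelditch ask in \cite{TZ21} whether pluripotential theory can identify good hypersurfaces, and observe that the functions $\la_j^{-1}\log|u_j|$ give little information. In Section~\ref{s:mean} we use instead the Gram determinant, on a small polydisk, of a whole block of bad eigenfunctions. Its Lelong number is a mean order of vanishing, whose upper level sets are analytic by Siu's theorem \cite{Siu}. This step is suggested by the methods of Bombieri \cite{Bo} and Laurent \cite{La} in transcendence theory.

In Section~\ref{s:jump} we prove Theorem~\ref{t:1} by showing that the mean order jumps along a bad hypersurface. The reason is that few harmonic functions can be small on $H$ and nearly homogeneous about a point off $H$. This is a relative of cone splitting \cite{CNV}, and we prove it with a boundary Carleman estimate of Lebeau--Robbiano type \cite{LR}. Theorem~\ref{t:2} is proved in Section~\ref{s:slab} by a dimension count in the manner of Colding and Minicozzi \cite{CM}. In Section~\ref{s:plane} we apply Siu's theorem to pairs of points and prove Theorem~\ref{t:3}.

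\section{Examples}\label{s:ex}

\subsection{The Disk}
For any angles $\theta_k$, the functions $r^k\sin k(\theta-\theta_k)$ and $r^k\cos k(\theta-\theta_k)$ give a Steklov eigenbasis of $\D$. Let $\theta_k$ take each value in a given countable set with positive density. Then segments of countably many prescribed diameters are exceptional in Theorem~\ref{t:2}.

Next, let $\theta_k=\alpha_m$ for $k_{m-1}<k\leq k_m$, where $k_m=2^m$ and $(\alpha_m)$ is dense. The angles $\alpha$ with $|\alpha-\alpha_m|<e^{-k_m^2}$ for infinitely many $m$ form a dense $G_\delta$ set. Segments of the corresponding diameters are bad for sets of positive upper density. So upper density one cannot be replaced by density one in Theorem~\ref{t:2}.

\subsection{Branched covers}
For small real $a\neq0$, set
$$
b(\zeta)=\frac{\zeta^2+ia}{1-ia\zeta^2},\qquad \varphi(\zeta)=\int_0^\zeta\frac{dw}{(1-iaw^2)^2}.
$$
The map $\varphi$ is univalent near $\overline\D$, since $\Re\varphi'>0$. On $\Omega=\varphi(\overline\D)$ the map $B=b\circ\varphi^{-1}$ has $|B'|=2(1-a^2)$ on the boundary. Hence the functions $\Im B^k$ are Steklov eigenfunctions. They all vanish on the image under $\varphi$ of
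$$
(1+a^2)\Im\zeta^2+a(1+|\zeta|^4)=0 ,
$$
which consists of two curved arcs. So the curves in Theorem~\ref{t:3} need not be axes of symmetry. Branched covers of the disk are used in \cite{HST} to construct Steklov isospectral domains.

\subsection{The Flat Torus}
Let $M=\R^2/2\pi\Z^2$. The reflection in a rational line $\ell$ through $0$ preserves a sublattice of $\Z^2$ of finite index. Hence a positive proportion $\delta_\ell$ of a suitable eigenbasis vanishes on $\ell$.

Let $\e(\la)\to0$ arbitrarily slowly. Having chosen a rational line $\ell_m$, take $\Lambda_m>2\Lambda_{m-1}$ large, with $\e(\Lambda_m)\ll\delta_{\ell_m}$. Adapt the basis to $\ell_m$ for $\Lambda_m/2<\la_j\leq\Lambda_m$, and keep all later lines within angle $e^{-\Lambda_m^2}$ of $\ell_m$. We can arrange that the limit line is irrational, so that Theorem~\ref{t:1} applies to any segment $H$ of it. Yet $H$ is bad for a set that contains a proportion at least $\e(\Lambda_m)$ of the eigenfunctions with $\la_j\leq\Lambda_m$, for every $m$.

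\section{The mean order of vanishing}\label{s:mean}

\subsection{Notation and standard facts}
We write $D(z,r)$ for a complex polydisk and $B(x,r)$ for a real ball. A quantity is \emph{negligible} if it is $O(e^{-K\la})$ for every $K$. We use two classical facts.

\emph{Propagation of smallness.} Let $f$ be holomorphic with $|f|\leq1$ on a connected complex manifold, and let $E$ be a subset of measure at least $c$ of a fixed real coordinate cube. Then $|f|\leq C(\sup_E|f|)^\theta$ on any given compact set, with $C,\theta>0$ independent of $f$ and $E$.

\emph{The Cauchy--Kovalevskaya estimate.} Consider a linear second order equation with holomorphic coefficients and a noncharacteristic hypersurface through a point $z$. On a small polydisk about $z$, a holomorphic solution is bounded by a constant times the supremum of its Cauchy data in a given neighbourhood of $z$. The polydisk and the constant are uniform over compact families of equations and hypersurfaces.

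\subsection{Sums of eigenfunctions}
For \eqref{e:S}, put $X=\Omega^\circ$ and $U_j=u_j$. For \eqref{e:L}, put $X=M\times\R$ and $U_j=e^{\la_jt}u_j(x)$, and replace each hypersurface $H$ by $H\times[0,1]$. This preserves badness. In both cases $X$ is a connected analytic Riemannian manifold of dimension $n+1$, the $U_j$ are harmonic, and Weyl's law gives $\#\{\la_j\leq\la\}\sim c\la^n$. For $\la\geq1$, let $E_\la$ be the complex Hilbert space with orthonormal basis $\{U_j:\la_j\leq\la\}$. Its norm is written $\|\cdot\|$.

\begin{lem}\label{l:sums}
There is a connected Stein complexification $X_\C$ of $X$ to which all harmonic functions on $X$ extend holomorphically. For every nonempty open set $O\Subset X_\C$ there is $C_O$ such that
\begin{equation}\label{e:two}
e^{-C_O\la}\|f\|\leq\sup_O|f|\leq e^{C_O\la}\|f\|\qquad\text{for all }f\in E_\la .
\end{equation}
\end{lem}

\begin{proof}
By analytic elliptic regularity, harmonic functions extend to a fixed complex neighbourhood of $X$. On its compact subsets they are controlled by their suprema on compact subsets of $X$. By Grauert's theorem \cite{Gr} we may shrink the neighbourhood to a connected Stein one. The upper bound now follows from interior estimates. By propagation of smallness, it suffices to prove the lower bound on one compact set. For \eqref{e:L}, take $M\times\{0\}$.

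For \eqref{e:S} we recall the usual frequency argument; compare \cite{WZ}. For $f\ne0$, $d=d(\cdot,M)$ and small $t\geq0$, put
$$
I(t)=\int_{d=t}|f|^2,\qquad J(t)=\int_{d>t}|\nabla f|^2=\Re\int_{d=t}\bar f\,\partial_\nu f .
$$
Then $J(0)\leq\la I(0)$ and $I'=-2J+O(I)$. Rellich's identity gives $J'=-2\int_{d=t}|\partial_\nu f|^2+O(J)$. By Cauchy--Schwarz, $(J/I)'\leq CJ/I$. Hence $J\leq C\la I$ on a fixed interval $[0,t_0]$, and $I(t_0)\geq e^{-C\la}\|f\|^2$.
\end{proof}

Let $S$ have upper density $\bar d>0$. Summing over dyadic intervals and using Weyl's law, we find a sequence $\la\to\infty$ along which
\begin{equation}\label{e:block}
V_\la:=\operatorname{span}\{U_j: j\in S,\ \la/2<\la_j\leq\la\}\quad\text{has}\quad\dim V_\la\geq c\,\bar d\,\la^n .
\end{equation}
Here $c>0$ depends only on the manifold. From now on $\la$ runs through such a sequence. If $H$ is $S$-bad, then $\|f\|_{L^2(H)}$ is negligible, uniformly for unit vectors $f\in V_\la$.

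\subsection{Gram determinants and Lelong numbers}
In this subsection $Y$ is any connected complex manifold. The $V_\la$ are Hilbert spaces of finite dimension $N=N_\la\geq1$, consisting of holomorphic maps from $Y$ to a fixed $\C^m$. We assume that their elements satisfy \eqref{e:two} for every nonempty open $O\Subset Y$. In local coordinates, put
$$
Q_{z,r}(f)=\|f\|_{z,r}^2=\sum_\alpha\Big|\frac{\partial^\alpha f(z)}{\alpha!}\Big|^2r^{2|\alpha|},\qquad
\kappa_\la(z,r)=\frac{\log\det Q_{z,r}}{2\la N\log r}.
$$
Here $0<r<1$, and the determinant is taken in an orthonormal basis of $V_\la$.

\begin{lem}\label{l:siu}
The limit
$$
\mu(z)=\lim_{r\to0}\ \liminf_{\la\to\infty}\kappa_\la(z,r)
$$
exists in $[0,\infty)$ and does not depend on the coordinates. For each $c>0$, the set $\{\mu\geq c\}$ is a closed complex analytic subset of $Y$. Moreover, for small $r$ and locally uniformly in $z$,
\begin{equation}\label{e:unif}
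\liminf_{\la\to\infty}\kappa_\la(z,r)\geq\mu(z)-\frac{C}{\log(1/r)} .
\end{equation}
\end{lem}

\begin{proof}
The vector $T_{z,\zeta}f=(\zeta^{|\alpha|}\partial^\alpha f(z)/\alpha!)_\alpha\in\ell^2$ is holomorphic in $(z,\zeta)$. For an orthonormal basis $f_1,\dots,f_N$, the function
$$
\Psi_\la(z,\zeta)=\frac{\log\det Q_{z,|\zeta|}}{2\la N}=\frac1{\la N}\log\|T_{z,\zeta}f_1\wedge\dots\wedge T_{z,\zeta}f_N\|
$$
is therefore plurisubharmonic, also across $\zeta=0$. By \eqref{e:two}, these functions are locally bounded above, and locally bounded below where $\zeta\neq0$, uniformly in $\la$. Let $\Psi=\limsup_\la\Psi_\la$. Its upper semicontinuous regularization $\Psi^*$ is plurisubharmonic.

Suppose that a polydisk $D(z',r')$, possibly in other coordinates, lies in $D(z,r/2)$. Then $Q_{z',r'}\leq CQ_{z,r}$, and hence
\begin{equation}\label{e:mono}
\Psi(z',r')\leq\Psi(z,r).
\end{equation}
Let $m_z(r)$ be the supremum of $\Psi^*$ on the polydisk of radius $r$ about $(z,0)$. By \eqref{e:mono},
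$$
\Psi(z,r)\leq m_z(r)\leq\Psi(z,8r).
$$
Since $\liminf_\la\kappa_\la(z,r)=\Psi(z,r)/\log r$, the limit $\mu(z)$ exists and is the Lelong number of $\Psi^*$ at $(z,0)$. It is independent of coordinates by \eqref{e:mono}. Siu's theorem \cite{Siu} states that the points where a plurisubharmonic function has Lelong number at least $c>0$ form an analytic set. Intersecting with $\{\zeta=0\}$ shows that $\{\mu\geq c\}$ is analytic in every chart.

Finally, $m_z$ is convex in $\log r$ with slope at least $\mu(z)$. So $m_z(r)\leq m_z(r_0)+\mu(z)\log(r/r_0)$ for $r\leq r_0$. Both $m_z(r_0)$ and $\mu(z)$ are locally bounded above, and \eqref{e:unif} follows.
\end{proof}

\section{Continuation of bad hypersurfaces: Proof of Theorem~\ref{t:1}}\label{s:jump}

Let $V_\la$ be as in \eqref{e:block}, with $N=\dim V_\la\geq\delta\la^n$ and $0<\delta\leq1$. Let $\mu$ be the function on $X_\C$ given by Lemma~\ref{l:siu}, and put $\mu_0=\inf\mu$. The theorem will follow from the next statement.

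\begin{prop}\label{p:jump}
There is $c>0$, depending only on $n$, $\delta$ and $\mu_0$, such that $\mu(p)\geq\mu_0+c$ at every interior point $p$ of every $S$-bad hypersurface $H$.
\end{prop}

\subsection{Rescaling}
Choose analytic coordinates $x=(x',y)\in\R^n\times\R$ centred at $p$, with $T_pH=\{y=0\}$, in which the metric at $p$ is a multiple of the Euclidean one. After a dilation, the complexified chart contains $\overline{D(0,2)}$. Multiplying the norm of $V_\la$ by $e^{C\la}$ changes neither $\mu$ nor the negligibility on $H$. So we may assume
\begin{equation}\label{e:norm}
\|f\|_{z,1}\leq\|f\|,\qquad z\in D(0,1),\ f\in V_\la .
\end{equation}
For small $\rho>0$, introduce a point $a$ off $H$ and new coordinates $\xi=(\xi',t)\in\R^n\times\R$ by
$$
a=(0,-\rho/4),\qquad x=a+\rho\,\xi/4 .
$$
On bounded sets of $\xi$, the hypersurface $H$ is a graph that converges smoothly to $\{t=1\}$ as $\rho\to0$. A constant multiple $g_\rho$ of the metric has holomorphic coefficients that converge to the Euclidean ones on $D(0,4)$. Throughout, $\rho$ is fixed before $\la\to\infty$.

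\subsection{A Carleman estimate}
A harmonic function that is negligible on $H$ cannot nearly attain an exponential bound that increases towards $H$.

\begin{lem}\label{l:carl}
Let $0<\beta\leq1$ and $C_0>0$. There are $r,\gamma>0$, depending only on $n,\beta,C_0$, with the following property for small $\rho$. Let $z=(z',1)$ with $|z'|\leq1$, and suppose that on $B=B(z,\frac12)$
$$
\|\phi\|_{C^4}\leq C_0,\qquad\partial_t\phi\geq2\beta,\qquad\Delta_{g_\rho}G=0,\qquad|G|\leq e^{\la\phi}.
$$
Suppose also that $\|G\|_{L^2(H\cap B)}\leq\eta_\la$, where $\eta_\la$ is a given negligible sequence. Then for large $\la$, uniformly in $z$, $\phi$ and $G$,
$$
|G|\leq e^{\la(\phi-\gamma)}\quad\text{on }B(z,4r)\cap\{t\leq1-r\}.
$$
\end{lem}

\begin{proof}
It suffices to treat real $G$. For $\Lambda\geq1$, put
$$
\psi=-\phi-\beta(1-t)+\Lambda(1-t)^2-|\xi'-z'|^2,\qquad R=\frac{\beta}{4\Lambda}.
$$
On $B(z,R)$ we have $\partial_t\psi\leq-\beta/2$. In the Euclidean metric, $|\nabla\psi|\leq C_1$ and $\psi''\geq-C_1I+2\Lambda\,dt^2$ there, with $C_1$ independent of $\Lambda$. Hence $\psi''(\nabla\psi,\nabla\psi)\geq\Lambda\beta^2/2-C_1^3$. We fix $\Lambda=\Lambda(n,\beta,C_0)$ so large that, for small $\rho$ and in the metric $g_\rho$,
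\begin{equation}\label{e:convex}
\psi''\geq-2C_1g_\rho,\qquad\psi''(\nabla\psi,\nabla\psi)\geq2C_1|\nabla\psi|^2+1 .
\end{equation}
Let $W$ be the part of $B(z,R)$ below $H$. Its outward normal satisfies $\partial_\nu\psi<0$ on $H$. The choice of $R$ gives
\begin{equation}\label{e:gap}
\psi+\phi\leq-|\xi-z|^2+O(\rho)\quad\text{on }W .
\end{equation}

Write $e^{\la\psi}\Delta e^{-\la\psi}=P+A$, where $P=\Delta+\la^2|\nabla\psi|^2$ and $A=-\la(2\nabla\psi\cdot\nabla+\Delta\psi)$. Let $v\in C_c^\infty(B(z,R))$ be real and vanish on $H$. Integration by parts in $W$ gives
\begin{align*}
2\langle Pv,Av\rangle={}&4\la\int_W\psi''(\nabla v,\nabla v)+4\la^3\int_W\psi''(\nabla\psi,\nabla\psi)v^2\\
&-\la\int_W(\Delta^2\psi)v^2-2\la\int_H\partial_\nu\psi\,(\partial_\nu v)^2 .
\end{align*}
Also $\|\nabla v\|^2=\la^2\||\nabla\psi|v\|^2-\langle Pv,v\rangle$, with norms in $L^2(W)$. The boundary term is nonnegative. By \eqref{e:convex}, for large $\la$,
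\begin{equation}\label{e:carl}
\|(P+A)v\|^2\geq\|Pv\|^2-8C_1\la\|Pv\|\|v\|+(4\la^3-C\la)\|v\|^2\geq\la^3\|v\|^2 .
\end{equation}

Let $G_H$ be the function independent of $t$ that equals $G$ on $H$. Derivatives of $G$ of each fixed order are $O(e^{C\la})$ on compact subsets of $B$. By interpolation, $G_H$ is negligible in $C^2(B(z,R))$. Interior estimates at scale $1/\la$ give $|\nabla G|\leq C\la e^{\la\phi}$ on $B(z,R)$.

Take $\chi\in C_c^\infty(B(z,R))$ equal to $1$ on $B(z,R/2)$, and apply \eqref{e:carl} to $v=e^{\la\psi}\chi(G-G_H)$. We have
$$
(P+A)v=e^{\la\psi}\big([\Delta,\chi]G-\Delta(\chi G_H)\big),
$$
and the commutator is supported where $|\xi-z|\geq R/2$. By \eqref{e:gap}, for small $\rho$ and large $\la$,
$$
\|e^{\la\psi}G\|_{L^2(W\cap B(z,R/2))}\leq e^{-\la R^2/5}.
$$
Choose $r<R/10$ so that $\psi+\phi\geq-R^2/10$ on $B(z,5r)$. Then $e^{-\la\phi}G$ has norm at most $e^{-\la R^2/10}$ in $L^2(W\cap B(z,5r))$. Interior estimates at scale $1/\la$ give the lemma with $\gamma=R^2/11$.
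\end{proof}

\subsection{Nearly homogeneous functions}
The harmonic polynomials with degrees in a window of length $\e\la$ around $k\la$ form a space of dimension comparable to $\e\la^n$. We show that negligibility on $H$ leaves only a small fraction of this dimension.

\begin{lem}\label{l:dim}
Let $0<k_0<1\leq A$ and $\eta>0$. There is $\e\in(0,k_0/8]$, depending only on $n,k_0,A,\eta$, such that the following holds for small $\rho$ and then for large $\la$. If $k\in[k_0,A]$, and every $f$ in a subspace $L\subset V_\la$ satisfies
\begin{equation}\label{e:pinch}
\|f\|_{a,\rho^2}\leq\rho^{2k\la}\|f\|,\qquad\|f\|_{a,\rho}\geq\rho^{(k+\e)\la}\|f\| ,
\end{equation}
then $\dim L\leq\eta\e\la^n$.
\end{lem}

\begin{proof}
We choose small parameters $\tau,s,\e,\rho$ in this order. The first three depend only on $n,k_0,A,\eta$. The constants $C,c$ depend only on $n$ and $A$, while $C_s$ may also depend on $s$ and $k_0$.

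\smallskip
\noindent\emph{Step 1: reduction to a polynomial.} Let $f\in L$ with $\|f\|_{a,\rho}=1$. Expand
$$
F(\xi)=f(a+\rho\xi/4)=\sum_{\ell\geq0}F_\ell(\xi)
$$
into homogeneous parts, and put $b_\ell=\|F_\ell\|_{0,4}$. Then $\sum b_\ell^2=1$. By \eqref{e:norm} and \eqref{e:pinch}, $b_\ell\rho^{-\ell}\leq\rho^{-(k+\e)\la}$ and $b_\ell\rho^{\ell}\leq\rho^{(k-\e)\la}$. That is,
$$
b_\ell\leq\rho^{|\ell-k\la|-\e\la}.
$$
Let $\mathcal W=\{\ell:|\ell-k\la|\leq2\e\la\}$ and $F_{\mathcal W}=\sum_{\ell\in\mathcal W}F_\ell$. Since $|F_\ell|\leq(\ell+1)^nb_\ell$ on $D(0,4)$,
\begin{equation}\label{e:tail}
\sup_{D(0,4)}|F-F_{\mathcal W}|\leq C\la^n\rho^{\e\la},\qquad\sum_{\ell\in\mathcal W}b_\ell^2\geq\tfrac12 .
\end{equation}
By taking $\rho$ small we can make this error smaller than any exponential prescribed in terms of $\tau,s,\e$.

\smallskip
\noindent\emph{Step 2: the polynomial depends weakly on $t$.} For real $\xi$, put
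$$
|\xi|_s=(|\xi'|^2+s^2t^2)^{1/2},\qquad m=\max_{\ell\in\mathcal W}\ \max_{|\xi|_s=1}|F_\ell(\xi)| .
$$
For polynomials of degree $\ell$, the norm of the coefficient vector and the supremum on the real unit ball differ by a factor at most $C^\ell$. Hence $m\geq C^{-\la}$. We claim that
\begin{equation}\label{e:m}
m\leq C^\la,\qquad\text{with $C$ independent of $s$.}
\end{equation}
Let the maximum be attained at $\theta=(\theta',\theta_t)$. By parity we may assume $\theta_t\geq0$. If $\theta_t\leq1$, then $\theta\in\overline{D(0,1)}$ and \eqref{e:m} holds. We show that $\theta_t>1$ is impossible.

In that case let $z=\theta/\theta_t=(z',1)$, so that $|z'|\leq1$, and put $\phi=k\log|\xi|_s$. On $B(z,\frac12)$ we have $s/2\leq|\xi|_s\leq3$, $\partial_t\phi\geq k_0s^2/18$ and $\|\phi\|_{C^4}\leq C_s$. The bound $|F_\ell(\xi)|\leq m|\xi|_s^\ell$ and \eqref{e:tail} give
$$
|F|\leq m\,e^{\la(\phi+C_s\e)}\quad\text{on }B(z,\tfrac12).
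$$
Since $\|f\|\leq\rho^{-(A+1)\la}$ and $m\geq C^{-\la}$, the function $F/m$ is negligible on $H$, uniformly in $f$ and $k$. Lemma~\ref{l:carl} gives $r,\gamma>0$, independent of $\e$, such that
\begin{equation}\label{e:up}
|F|\leq m\,e^{\la(\phi+C_s\e-\gamma)}\quad\text{on the segment } J=[(1-2r)z,(1-r)z].
\end{equation}

On the other hand, $F_{\mathcal W}(\sigma\theta)=\sigma^{\ell_0}q(\sigma)$, where $\ell_0=\min\mathcal W\leq k\la$. The polynomial $q$ has degree at most $4\e\la$ and a coefficient of modulus $m$. The segment $J$ corresponds to an interval of $\sigma\in[0,1]$ of length $r/\theta_t\geq rs$. By Chebyshev's inequality for polynomials, $|q(\sigma)|\geq m(crs)^{4\e\la}$ somewhere in this interval. Since $e^{\la\phi(\sigma\theta)}=\sigma^{k\la}\leq\sigma^{\ell_0}$, \eqref{e:tail} gives a point of $J$ where
$$
|F|\geq m\,e^{\la(\phi-C_s\e)}.
$$
This contradicts \eqref{e:up} when $\e$ is small in terms of $s$. So \eqref{e:m} holds.

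The polynomial $F_\ell(\xi',t/s)$ is bounded by $m$ on the real unit ball. Therefore, for $\ell\in\mathcal W$,
\begin{equation}\label{e:coef}
\text{the coefficient of $(\xi')^\alpha t^b$ in $F_\ell$ has modulus at most }C^\la s^b .
\end{equation}

\smallskip
\noindent\emph{Step 3: counting.} Consider the linear map that sends $f\in L$ to the Taylor coefficients of $F$ at the monomials $(\xi')^\alpha t^b$ with
$$
\alpha_1\leq1,\qquad|\alpha|+b\in\mathcal W,\qquad b<\tau\la .
$$
For $n\geq2$ and large $\la$ there are at most $C\tau\e\la^n$ such monomials. For $n=1$ there are none if $\tau\leq k_0/2$. We fix $\tau$ so that there are at most $\eta\e\la^n$. It remains to show that the map is injective.

Suppose that $f$ lies in its kernel and $\|f\|_{a,\rho}=1$. By \eqref{e:coef} and \eqref{e:tail}, the Cauchy data of $F$ on $\{\xi_1=0\}\cap D(0,1)$ are bounded by $C^\la(s^{\tau\la}+\rho^{\e\la})$. The Cauchy--Kovalevskaya estimate for $\Delta_{g_\rho}$ gives the same bound for $F$ on a fixed polydisk $D(0,c)$. But \eqref{e:tail} also gives
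$$
\sup_{D(0,c)}|F|\geq\|F\|_{0,c}\geq\tfrac12(c/4)^{(A+1)\la}.
$$
This is a contradiction if $s$ was chosen small in terms of $\tau$, and $\rho$ is small.
\end{proof}

\subsection{The jump: completion of the proof}

\begin{proof}[Proof of Proposition~\ref{p:jump}]
We may assume $\mu(p)<\mu_0+1$. Define $k_0,A,\eta$ by
$$
2(3k_0)^n=\delta/4,\qquad A=2\mu_0+4,\qquad\eta=\frac{\delta}{20A},
$$
and take $\e$ from Lemma~\ref{l:dim}. Write the singular values of $\|\cdot\|_{a,\rho}$ relative to $\|\cdot\|$ as $\rho^{k_i\la}$, and those of $\|\cdot\|_{a,\rho^2}$ as $\rho^{2k_i'\la}$, for $1\leq i\leq N$. Order them so that $k_i$ and $k_i'$ are nondecreasing. The exponents are nonnegative by \eqref{e:norm}, and
$$
\kappa_\la(a,\rho)=\frac1N\sum_i k_i,\qquad\kappa_\la(a,\rho^2)=\frac1N\sum_i k_i' .
$$
Since $\|f\|_{a,\rho}^2\leq\|f\|_{a,\rho^2}\|f\|_{a,1}$, the min--max principle gives $k_i'\leq k_i$ for all $i$.

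We have $D(0,\rho/4)\subset D(a,\rho/2)$. By \eqref{e:mono}, for each small $\rho$ there are arbitrarily large $\la$ with
\begin{equation}\label{e:mean}
\kappa_\la(a,\rho)\leq\mu(p)+o(1)\leq A/2 .
\end{equation}
Here and below, $o(1)$ refers to $\rho\to0$. We consider only these $\la$. Then $k_i\leq A$ for $i\leq N/2$.

A harmonic function vanishes to order $l$ at $a$ as soon as its Taylor coefficients with $\alpha_1\leq1$ and $|\alpha|<l$ vanish. These are at most $2l^n$ conditions, and they imply $\|f\|_{a,\rho}\leq\rho^l\|f\|$. Taking $l=\lceil2k_0\la\rceil$, we obtain
$$
2k_0\leq k_i\leq A\qquad\text{for }N/4\leq i\leq N/2 .
$$

Let $D=\lceil\eta\e\la^n\rceil$ and $I=\{i:N/4\leq i\leq N/2-D\}$. For large $\la$ we have $DA\leq\e N/10$ and $\#I\geq N/5$. We claim that
\begin{equation}\label{e:drop}
k_i'<k_{i+D}-\e\qquad\text{for }i\in I .
\end{equation}
Suppose not, and put $k=k_{i+D}-\e\in[k_0,A]$. The first inequality in \eqref{e:pinch} then holds on a subspace of dimension $N-i+1$, and the second on a subspace of dimension $i+D$. Their intersection has dimension greater than $D$, contrary to Lemma~\ref{l:dim}.

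Now use \eqref{e:drop} for $i\in I$, and $k_i'\leq k_i$ for the other indices:
$$
\sum_{i=1}^N(k_i-k_i')\geq\e\,\#I-\sum_{i\in I}(k_{i+D}-k_i)\geq\frac{\e N}5-DA\geq\frac{\e N}{10}.
$$
Together with \eqref{e:unif} and \eqref{e:mean}, this gives
$$
\mu_0-o(1)\leq\liminf_{\la\to\infty}\kappa_\la(a,\rho^2)\leq\mu(p)-\frac\e{10}+o(1).
$$
Letting $\rho\to0$ proves the proposition with $c=\e/10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}]
By Lemma~\ref{l:siu}, $Z=\{\mu\geq\mu_0+c\}$ is a closed analytic subset of $X_\C$. It is a proper subset by the definition of $\mu_0$, and it contains every $S$-bad hypersurface by Proposition~\ref{p:jump}. Since $X_\C$ is Stein, Cartan's theorem gives a holomorphic function $\Phi\not\equiv0$ that vanishes on $Z$. Since $X_\C$ is connected, $\Phi|_X\not\equiv0$. For \eqref{e:L}, restrict $\Phi$ to a slice $M\times\{t\}$ with $t\in[0,1]$ on which it is not identically zero. Its real or imaginary part is the required function.

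Suppose that the second assertion fails for some $H$ and $\e$. Then for each $m$, the set $S_m$ of indices violating \eqref{e:good} with $C=m$ has upper density greater than $\e$. For a suitable rapidly increasing sequence $J_m$, the set $S=\bigcup_m\big(S_m\cap(J_{m-1},J_m]\big)$ has positive upper density. But $H$ is $S$-bad, which contradicts the first assertion.
\end{proof}

\section{Nearby hypersurfaces: Proof of Theorem~\ref{t:2}}\label{s:slab}

Fix an analytic chart $(x',y)$ on $X$ whose complexification contains $\overline{D(0,5)}$. Let $\mathcal G$ be the set of holomorphic functions $h$ on $D(0,4)\subset\C^n$ that are real at real points and satisfy $|h|\leq1$. Let $H_h$ be the graph of $h$ over $[-1,1]^n$.

\subsection{A dimension bound in a thin region}

\begin{lem}\label{l:slab}
There are $K,C>0$, depending only on the manifold and the chart, with the following property. Let $h\neq h'$ belong to $\mathcal G$, with $|h-h'|\leq\e$ on $[-1,1]^n$. Suppose that subspaces $V_\la\subset E_\la$ satisfy
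$$
\|f\|_{L^2(H_h)}+\|f\|_{L^2(H_{h'})}\leq e^{-K\la}\|f\|,\qquad f\in V_\la .
$$
Then $N=\dim V_\la\leq C\e\la^n$ for large $\la$.
\end{lem}

\begin{proof}
The threshold for $\la$ may depend on $h$ and $h'$. Constants do not, unless we say so. Let $\|f\|=1$. Call a quantity \emph{small} if it is at most $e^{(C-\theta K)\la}$, with $C,\theta>0$ independent of $K$.

We first correct the boundary values. Write $f_h(x')=f(x',h(x'))$. By propagation of smallness, $f_h$ and $f_{h'}$ are small on $D(0,3)$. The difference quotient $q=(f_{h'}-f_h)/(h'-h)$ is holomorphic. Apply the maximum principle on small disks whose boundaries avoid the zeros of $h'-h$. This gives $\sup_{D(0,2)}|q|\leq C(h,h')\sup_{D(0,3)}|f_{h'}-f_h|$, so $q$ is small on $D(0,2)$. The function
$$
\tilde f=f-f_h-(y-h)q
$$
depends linearly on $f$ and vanishes on both graphs. The difference $\tilde f-f$ is small in $C^2([-1,1]^{n+1})$, and so $\Delta\tilde f$ is small there.

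For $\frac12\leq t\leq1$, let $\Sigma_t$ be the region between the two graphs over $(-t,t)^n$. Consider the increasing family of Hermitian forms $\mathcal E_t(f)=\int_{\Sigma_t}|\nabla\tilde f|^2$. We claim that for large $K$,
\begin{equation}\label{e:energy}
e^{-C_0\la}\leq\mathcal E_{1/2}(f)\leq\mathcal E_1(f)\leq e^{C_0\la},
\end{equation}
with $C_0$ independent of $K$. The upper bound follows from \eqref{e:two}. By \eqref{e:two} and the Cauchy--Kovalevskaya estimate, $\sup_{D(0,1)}|(\partial_yf)_h|\geq e^{-C\la}$. Propagation of smallness then gives $|(\partial_yf)_h|\geq e^{-C\la}$, with a larger $C$, on three quarters of $[-\frac12,\frac12]^n$. Also $|h-h'|\geq c(h,h')>0$ on three quarters of this cube. Second derivatives of $\tilde f$ are $O(e^{C\la})$. So over each point common to both sets, $\Sigma_{1/2}$ contains a vertical segment of length $e^{-C'\la}$ on which $|\partial_y\tilde f|\geq e^{-C'\la}$. This proves \eqref{e:energy}.

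Let $v$ equal $\tilde f$ on $\Sigma_1$ and zero on the rest of $(-1,1)^n\times\R$. This function is Lipschitz. Let $t\leq1-2/\la$ and $\Pi=\Sigma_{t+1/\la}\setminus\Sigma_t$. Caccioppoli's inequality with a cutoff in $x'$ gives
$$
\mathcal E_t(f)\leq C\la^2\int_\Pi|v|^2 .
$$
Here the small error due to $\Delta\tilde f$ has been absorbed using \eqref{e:energy}, which fixes $K$.

Fix a large integer $m$. For large $\la$, the layer $\Pi$ is covered by at most $Cm^{n+1}\e\la^n$ grid cubes of side $1/(m\la)$. If $v$ has mean zero on each of them, Poincar\'e's inequality yields
$$
\mathcal E_t(f)\leq C_1m^{-2}\,\mathcal E_{t+2/\la}(f).
$$
Suppose that $N>2Cm^{n+1}\e\la^n$. Then this inequality holds on a subspace of dimension at least $N/2$, and so
$$
\det\mathcal E_{t+2/\la}\geq(m^2/C_1)^{N/2}\det\mathcal E_t .
$$
There are at least $\la/5$ consecutive steps of this kind between $t=\frac12$ and $t=1$. By \eqref{e:energy}, $(m^2/C_1)^{N\la/10}\leq e^{2C_0N\la}$. This is false once $m$ is large in terms of $C_0$ and $C_1$.
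\end{proof}

\subsection{Completion of the proof}
Suppose that the conclusion of Theorem~\ref{t:2} fails for uncountably many $H\in\mathcal F$. Each of them contains a graph $H_h$ with $h\in\mathcal G$ in one of countably many charts, obtained from a countable atlas by rational affine maps. So uncountably many use the same chart, and their functions $h$ are distinct. With $K$ from Lemma~\ref{l:slab}, each set
$$
S_h=\{j:\|U_j\|_{L^2(H_h)}\leq e^{-3K\la_j}\}
$$
has positive lower density. For some $\delta>0$, infinitely many of them have lower density greater than $\delta$.

Let $l=\lceil2/\delta\rceil$ and $\e>0$. By Montel's theorem, $l$ of these functions lie within $\e$ of each other on $[-1,1]^n$. By inclusion--exclusion, for every large $J$ two of the corresponding sets have at least $J/l^2$ common elements in $[1,J]$. Hence some intersection $S_h\cap S_{h'}$ has upper density at least $l^{-2}$. Its spaces \eqref{e:block} satisfy the hypothesis of Lemma~\ref{l:slab}, so $cl^{-2}\leq C\e$. Since $\e$ is arbitrary, this is a contradiction. \qed

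\section{Bad curves in planar domains: Proof of Theorem~\ref{t:3}}\label{s:plane}

Clearly (ii) implies (i). Assume (iii), and consider the weighted problem $\Delta v=0$ in $\D$, $\partial_\nu v=\la\omega v$ on $\partial\D$. It commutes with complex conjugation. By min--max it has at least $c\la$ odd eigenfunctions with eigenvalue at most $\la$, for large $\la$. Their pullbacks by $B$ are orthogonal Steklov eigenfunctions of $\Omega$ with the same eigenvalues, and they vanish on $H$. This gives (ii).

From now on we assume (i) and prove (iii). By Theorem~\ref{t:1} and the comment after it, the interior of $H$ is analytic. Fix an interior point $p\in H$, and let $R$ be the antiholomorphic Schwarz reflection in $H$ near $p$. Let $F_j$ be holomorphic in $\Omega^\circ$, with $\Im F_j=u_j$ and $\Re F_j(p)=0$. The holomorphic function $F_j-\overline{F_j\circ R}$ equals $2iu_j$ on $H$. By propagation of smallness,
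\begin{equation}\label{e:refl}
F_j(z)-\overline{F_j(Rz)}\quad\text{is negligible near $p$, for }j\in S .
\end{equation}

\subsection{Behaviour near the boundary}
Let $L$ be the length of $\partial\Omega$. Arclength extends to a holomorphic coordinate $s\in\C/L\Z$ on a collar $|\Im s|\leq\tau$, with $\Im s>0$ inside $\Omega$. The Steklov condition says that $G_j=\partial_sF_j-i\la_jF_j$ is purely imaginary for real $s$.

By \cite{PST,GT19}, $u_j=O(e^{-c\la_j})$ on each compact subset of $\Omega^\circ$, and hence so are $F_j$ and $F_j'$. By reflection and the maximum principle, $G_j=O(e^{-c\la_j})$ on the whole collar. Solving the differential equation for $F_j$ and decreasing $\tau$, we find that $F_j$ extends to the collar, with
\begin{equation}\label{e:bdry}
F_j(s)=c_je^{i\la_js}(1+o(1)),\qquad 0\leq\Re s\leq L,\quad|\Im s|\leq\tau .
\end{equation}
The normalization of $u_j$ shows that $|c_j|$ is bounded above and below. Let $\Omega_1$ be the union of $\Omega$ and the open collar. Put $d=\Im s$ on the collar and $d=\tau$ on the rest of $\Omega$. By \eqref{e:bdry} and the maximum principle,
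\begin{equation}\label{e:d}
d(z)=\lim_{j\to\infty}\min\big(\tau,-\la_j^{-1}\log|F_j(z)|\big),\qquad z\in\Omega_1 .
\end{equation}

\subsection{Continuation of the Schwarz reflection}
Let $V_\la$ now consist of the sums $f=\sum a_jF_j$ over the indices in \eqref{e:block}, with $\|f\|^2=\sum|a_j|^2$. On the conjugate domain $\Omega_1^*$, put $f^*(w)=\sum a_j\overline{F_j(\bar w)}$. We have $2i\sum a_ju_j(z)=f(z)-f^*(\bar z)$. By \eqref{e:refl}, $f(z)-f^*(\overline{Rz})$ is negligible near $p$ when $\|f\|=1$. Lemma~\ref{l:sums} and propagation of smallness then show that both $f$ and $f^*$ satisfy \eqref{e:two}.

Apply Lemma~\ref{l:siu} to the functions $f$ on $\Omega_1$, and to the maps $(f(z),f^*(w))$ on $\Omega_1\times\Omega_1^*$. Call the resulting functions $\mu(z)$ and $\mu_2(z,w)$. The second comes from the forms $Q_{z,r}+Q^*_{w,r}$, where $Q^*_{w,r}(f)=\|f^*\|_{w,r}^2$.

At each point, $V_\la$ has an orthonormal basis whose $i$th member vanishes to order at least $i-1$. Since $N\geq c\la$, Hadamard's inequality gives $\mu_0:=\inf\mu>0$. For $z$ near $p$, small fixed $r$ and large $\la$, \eqref{e:refl} gives $Q^*_{\overline{Rz},r}\leq CQ_{z,Cr}$. Hence $\mu_2(z,\overline{Rz})\geq\mu(z)$. The analytic set
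$$
Z=\{\mu_2\geq\mu_0\}
$$
therefore contains the graph of $\overline R$ near $p$.

We claim that $Z\neq\Omega_1\times\Omega_1^*$. Fix a disk compactly contained in $\Omega_1^*$, and $m$ disjoint smaller disks in it, with centres $w_1,\dots,w_m$. By Jensen's formula, $f^*$ has at most $C\la$ zeros in the large disk, hence at most $C\la/m$ in one of the small ones. Jensen's formula in that disk gives, for small $r$,
$$
\sum_iQ^*_{w_i,r}(f)\geq e^{-C_m\la}\,r^{2C\la/m}\|f\|^2,
$$
where $C$ is independent of $m$. For nonnegative Hermitian matrices, $\det(I+\sum A_i)\leq\prod\det(I+A_i)$. Therefore
$$
\big(e^{-C_m\la}r^{2C\la/m}\big)^N\leq\det\Big(Q_{z,r}+\sum_iQ^*_{w_i,r}\Big)\leq(\det Q_{z,r})^{1-m}\prod_i\det\big(Q_{z,r}+Q^*_{w_i,r}\big).
$$
Take logarithms and divide by $2\la N\log r$. Let $\la\to\infty$ along a subsequence realizing $\liminf\kappa_\la(z,r)$, and then let $r\to0$. The result is
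$$
\sum_i\mu_2(z,w_i)-(m-1)\mu(z)\leq C/m .
$$
If $Z$ were the whole product, taking $\mu(z)$ close to $\mu_0$ would give $\mu_0\leq C/m$ for every $m$. This proves the claim.

It follows that the graph of $\overline R$ lies in an irreducible closed analytic curve in $\Omega_1\times\Omega_1^*$. Replacing $w$ by $z'=\bar w$, we view this curve as a relation $\Gamma$ on $\Omega_1$. It is symmetric, because $R$ is an involution and the curve is irreducible. Propagating \eqref{e:refl} along the normalization of the curve shows that
\begin{equation}\label{e:Gamma}
F_j(z)-\overline{F_j(z')}\quad\text{is negligible for }(z,z')\in\Gamma,\ j\in S .
\end{equation}
By \eqref{e:d}, $d(z)=d(z')$ on $\Gamma$. So both projections $\Gamma\to\Omega_1$ are proper, and hence are finite branched covers. Over the collar, the holomorphic function $s(z)+\overline{s(z')}$ is real, hence locally constant. There $\Gamma$ is a finite union of graphs of maps $s\mapsto c-\bar s$ with $c\in\R/L\Z$.

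\subsection{The quotient: completion of the proof}
Let $\Gamma_m$ be the $2m$-fold composition of $\Gamma$. These are complex curves in $\Omega_1\times\Omega_1$, finite over each factor. They are symmetric, contain the diagonal and increase with $m$. Each is determined by its part over the collar, which is a union of graphs of real translations $s\mapsto s+c$.

For such a translation, with $0\leq c<L$, \eqref{e:bdry} and \eqref{e:Gamma} give $e^{i\la_jc}\to1$ along $S$. Recall that $\la_j=2\pi\lceil j/2\rceil/L+o(1)$; see \cite{GP}. Let $\bar d>0$ be the upper density of $S$. By Weyl's equidistribution theorem, $c/L$ is rational. Its denominator divides $\lceil j/2\rceil$ for all large $j\in S$, so it is at most $1/\bar d$. Thus only finitely many translations occur, and the sequence $\Gamma_m$ is eventually constant. Its final value is an equivalence relation $\sim$ with some finite number $q$ of sheets.

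Let $\varphi:\Omega^\circ\to\D$ be a Riemann map whose zero lies in a class that avoids the finitely many branch points. Define
$$
B(z)=\prod_{z'\sim z}\varphi(z'),
$$
the product being over the $q$ sheets. This is a holomorphic map $\Omega^\circ\to\D$, and $|B|\to1$ at the boundary. It has exactly $q$ zeros, all simple, so it is proper of degree $q$. It is constant on classes, so its generic fibres are exactly the classes.

The relation $\Gamma$ maps classes to classes. It therefore induces an antiholomorphic involution of $\D$, first outside a finite set and then everywhere by removal of singularities. Such an involution is the reflection in a hyperbolic geodesic. After composing $B$ with an automorphism of $\D$, we have
$$
B(z')=\overline{B(z)}\qquad\text{for }(z,z')\in\Gamma .
$$
Hence $B$ is real on $H$ near $p$, and on all of $H$ by analyticity.

Finally, $B$ extends analytically across $\partial\Omega$ with $B'\neq0$ there. Its fibres on $\partial\Omega$ are the orbits of the $q$ translations, which preserve arclength. So $|B'|$ is constant on these fibres, and $\omega\circ B=1/|B'|$ defines a positive function $\omega$ on $\partial\D$. A branch of $\Gamma$ gives $B(c-s)=\overline{B(s)}$ for real $s$. It follows that $\omega(\bar\zeta)=\omega(\zeta)$, which proves (iii). \qed

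\end{document}
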